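\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Distributions of the Mallows product measure]{Finite-dimensional distributions of the Mallows product measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

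\begin{abstract}
The Mallows product measure of Bufetov--Chen is a $q$-exchangeable distribution on permutations of $\Z$ and a reversible blocking measure of the infinite-species ASEP. The joint law of $k$ entries of the permutation has been known when the positions or the values are neighboring, and when the values decrease. We compute it for arbitrary positions and values, as a terminating sum with one index for each increasing pair. The argument also gives all finite-dimensional distributions of the ergodic Mallows measures, a problem left open by Gnedin--Olshanski, and of the Mallows measure on $S_n$.

We then determine exactly when the answer is a product. The Bufetov--Chen expression, evaluated at suitably reduced displacements, is always an upper bound. It is attained if and only if an explicit combinatorial condition holds, and otherwise no product formula exists. We also prove that their product formula for the joint distribution function is a lower bound for all thresholds, attained only for weakly decreasing ones.
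\end{abstract}

\maketitle

\section{Introduction}

Fix $q\in(0,1)$. A random element of the symmetric group $S_n$ has the Mallows distribution if the weight of $\sigma$ is proportional to $q^{\inv(\sigma)}$, where $\inv$ counts inversions. Introduced by Mallows \cite{Mal57} as a model for rankings, this distribution is also the equilibrium of biased card shuffling and of random walks on Hecke algebras (see Diaconis--Ram \cite{DR00}, Benjamini--Berger--Hoffman--Mossel \cite{BBHM05}, Bufetov \cite{Buf20}).

Gnedin--Olshanski \cite{GO10,GO12} constructed its infinite analogs. They showed that the $q$-exchangeable measures on permutations of $\Z$ are the mixtures of a family of ergodic measures $\M_c$, $c\in\Z$. Bufetov--Chen \cite{BC24} singled out the mixture
\begin{equation}\label{eq:def}
\M^p_\alpha=\frac1{\theta(\alpha)}\sum_{c\in\Z}\alpha^cq^{c^2/2}\M_c,\qquad \theta(\alpha)=\sum_{c\in\Z}\alpha^cq^{c^2/2},\qquad \alpha>0,
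\end{equation}
and named it the \emph{Mallows product measure}. Unless stated otherwise, $\omega$ denotes a random permutation with this law. Its finite-dimensional distributions are the numbers
\[
\rho(\mathbf i,\mathbf x)=\PP\big(\omega(i_1)=x_1,\dots,\omega(i_k)=x_k\big),
\]
where $i_1<\dots<i_k$ and $x_1,\dots,x_k$ are distinct integers.

By \cite[Theorem 1.1]{BC24}, the displacements $\omega(i)-i$ at $k$ neighboring positions take the values $d_1\le\dots\le d_k$ with probability
\begin{equation}\label{eq:Pi}
\Pi(d_1,\dots,d_k)=\frac{(1-q)^k\alpha^kq^{\sum_j d_j-\frac{k^2}2}}{\prod_{j=1}^k(1+\alpha q^{d_j+2j-k-\frac32})(1+\alpha q^{d_j+2j-k-\frac12})}.
\end{equation}
By \cite[Theorem 1.2]{BC24}, for arbitrary positions $\rho(\mathbf i,\mathbf x)$ is the product of the one-point probabilities provided that $x_1>\dots>x_k$. The other orderings were left open, see \cite[Remarks 3.8 and 3.9]{BC24}. The same problem for the ergodic measures goes back to \cite[Section 6]{GO12}, where neighboring positions are treated and the authors report that they found no reasonable formula for arbitrary ones.

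Our first result removes all restrictions. Call $(a,b)$ an \emph{increasing pair}, and write $a\prec b$, if $a<b$ and $x_a<x_b$. Write $a\preceq b$ if $a\prec b$ or $a=b$. Given nonnegative integers $\nu=(\nu_{ab})_{a\prec b}$, set for $a\preceq b$
\begin{equation}\label{eq:mu}
\mu_{ab}=1+\sum_{l:\ a\le l,\ l\prec b}\nu_{lb},\qquad\qquad i_{ab}=i_a+\sum_{l:\ a\prec l,\ x_l>x_b}\mu_{al}.
\end{equation}
For each $b$, list the indices $a\preceq b$ in increasing order. If $a$ is the first of them, put $u_b=i_{ab}$ and $m_b=\mu_{ab}$. If $a$ is followed by $a'$ in the list, put $g_{ab}=i_{a'b}-i_{ab}-1$. Let $\mathcal N$ be the set of all $\nu$ such that $\nu_{ab}\le g_{ab}$ for every $a\prec b$. It is finite, because $g_{ab}$ involves only entries of $\nu$ whose second index $l$ has $x_l>x_b$. Finally, let
\begin{equation}\label{eq:K}
K(\nu)=\prod_{b}(q^{-1};q^{-1})_{m_b-1}\prod_{a\prec b}\qb{g_{ab}}{\nu_{ab}}_q\,q^{-\mu_{ab}(g_{ab}-\nu_{ab}+1)}.
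\end{equation}

\begin{theorem}[Theorem \ref{thm:formula}]\label{intro:formula}
For all integers $i_1<\dots<i_k$ and all distinct integers $x_1,\dots,x_k$,
\begin{equation}\label{eq:main}
\rho(\mathbf i,\mathbf x)=\sum_{\nu\in\mathcal N}K(\nu)\prod_{b=1}^k\frac{(1-q^{m_b})\,\alpha^{-1}q^{u_b-x_b-\frac12}}{(-\alpha^{-1}q^{u_b-x_b-\frac12};q)_{m_b+1}}.
\end{equation}
\end{theorem}

There are at most $\binom k2$ summations, however far apart the positions are. For neighboring positions all $g_{ab}$ vanish, and for decreasing values there are no increasing pairs. In both cases the sum has a single term, and we recover the two theorems of \cite{BC24} quoted above. In general the terms have both signs, and we do not claim that the number of summations is minimal. The same coefficients $K(\nu)$ serve every $q$-exchangeable measure. This leads to formulas for $\M_c$ (Theorem \ref{thm:ergodic}) and for the Mallows measure on $S_n$ (Theorem \ref{thm:finite}).

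Our second result says exactly when $\rho$ is a product. Let $r_a=\#\{l:x_l\le x_a\}$ be the rank of $x_a$. We call $(x_a-r_a)-(i_a-a)$, $a=1,\dots,k$, the \emph{reduced displacements}. We call $(\mathbf i,\mathbf x)$ \emph{tight} if
\begin{equation}\label{eq:tight}
i_b-i_a=b-a\quad\text{or}\quad x_b-x_a=r_b-r_a\qquad\text{for every } a\prec b.
\end{equation}
That is, between the members of each increasing pair either all positions or all values are among the prescribed ones.

\begin{theorem}[Theorems \ref{thm:bound} and \ref{thm:noproduct}]\label{intro:bound}
Let $d_1\le\dots\le d_k$ be the reduced displacements in increasing order. For every $q\in(0,1)$ and $\alpha>0$,
\begin{equation}\label{eq:bound}
\rho(\mathbf i,\mathbf x)\le q^{\inv(\mathbf x)}\,\Pi(d_1,\dots,d_k),
\end{equation}
with equality if and only if $(\mathbf i,\mathbf x)$ is tight. If $(\mathbf i,\mathbf x)$ is not tight, then $\rho(\mathbf i,\mathbf x)$, as a function of $\alpha$ and $q$, is not of the form
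\begin{equation}\label{eq:productform}
C(q)\,\alpha^{r}\prod_{j=1}^N(1+\zeta_j\alpha q^{n_j})^{\epsilon_j}
\end{equation}
for any function $C$ and any constants $r,\epsilon_j\in\Z$, $n_j\in\R$, $|\zeta_j|=1$.
\end{theorem}

Neighboring positions, neighboring values and decreasing values are all tight. So are many mixed events, such as $\{\omega(0)=0,\ \omega(1)=10,\ \omega(7)=1\}$.

Our third result concerns the joint distribution function. The equality for weakly decreasing thresholds is \cite[Theorem 1.3]{BC24}.

\begin{theorem}[Theorem \ref{thm:orthant}]\label{intro:orthant}
For all integers $i_1<\dots<i_k$ and $x_1,\dots,x_k$,
\begin{equation}\label{eq:orthant}
\PP\big(\omega(i_1)\le x_1,\dots,\omega(i_k)\le x_k\big)\ge\prod_{a=1}^k\frac1{1+\alpha q^{x_a-i_a+\frac12}},
\end{equation}
with equality if and only if $x_1\ge\dots\ge x_k$.
\end{theorem}

In \cite{BC24} the decreasing case is derived from symmetries of the stochastic colored six-vertex model due to Borodin--Gorin--Wheeler \cite{BGW22} and Galashin \cite{Gal21}. We do not need these symmetries. Our tools are $q$-exchangeability and the interlacing construction of \cite{GO12}. On the other hand, our arguments concern only equilibrium, and do not give the finite-time identities for ASEP proved in \cite{BC24}.

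Exact formulas for the height function of finite and one-sided Mallows permutations at a single level can be found in Starr--Walters \cite{SW18}, Borodin--Bufetov \cite{BB24} and Bufetov--Chen \cite{BC24b}. Johnson--Leader--Long \cite{JLL20} proved that up-sets of the Bruhat order are positively correlated under the Mallows measure on $S_n$. The events in \eqref{eq:orthant} are not monotone in that order.

Section \ref{sec:prelim} collects the known facts that we use. Theorem \ref{intro:formula} and its ergodic and finite versions are proved in Section \ref{sec:formula}, Theorem \ref{intro:bound} in Section \ref{sec:range}, and Theorem \ref{intro:orthant} in Section \ref{sec:orthant}. Section \ref{sec:asep} translates the results to the multi-species ASEP.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and $q$-exchangeability}

All intervals of positions and values are intervals of integers. We write $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$ and $\qb nm_q=\frac{(q;q)_n}{(q;q)_m(q;q)_{n-m}}$, the latter being zero unless $0\le m\le n$. For finite $U,V\subset\Z$ let $e(U,V)=\#\{(u,v)\in U\times V:u<v\}$. MacMahon's formula for inversions of binary words says that, for $|H|=n$,
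\begin{equation}\label{eq:macmahon}
\sum_{I\subset H,\ |I|=m}q^{-e(H\setminus I,\,I)}=\qb nm_{q^{-1}}=q^{-m(n-m)}\qb nm_q .
\end{equation}

\begin{definition}
A random permutation of a finite or infinite interval is \emph{$q$-exchangeable} if, for every word $w$ indexed by a finite subinterval and every $i$ with $w_i<w_{i+1}$, exchanging $w_i$ and $w_{i+1}$ multiplies the probability of observing this word by $q$.
\end{definition}

For a permutation $\omega$ of $\Z$ and $(s,t)\in\Z^2$ define the \emph{height functions}
\[
L(s,t)=\#\{i\le s:\omega(i)>t\},\qquad R(s,t)=\#\{i>s:\omega(i)\le t\}.
\]
We consider only permutations for which they are finite. The \emph{charge}
\begin{equation}\label{eq:charge}
c=L(s,t)-R(s,t)+t-s
\end{equation}
does not depend on $(s,t)$. By \cite[Theorem 3.3]{GO12} there is a unique $q$-exchangeable probability measure $\M_0$ on permutations of charge $0$. The measure $\M_c$ is obtained from it by adding $c$ to all values, and it lives on permutations of charge $c$.

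We write $\E_\alpha$, or just $\E$, for the expectation under $\M^p_\alpha$. Since $\theta(\alpha q^n)=\alpha^{-n}q^{-n^2/2}\theta(\alpha)$ for $n\in\Z$, definition \eqref{eq:def} gives
\begin{equation}\label{eq:tilt}
\E_\alpha[q^{nc}F]=\alpha^{-n}q^{-n^2/2}\,\E_{\alpha q^n}[F],\qquad F\ge0 .
\end{equation}

\subsection{The interlacing construction}

A \emph{geometric} variable takes the value $r\ge0$ with probability $(1-q)q^r$. The \emph{$q$-shuffle} \cite{GO10} of an infinite list is the random word whose $n$-th letter is the $(G_n+1)$-st entry of the list among those not yet used, where $G_1,G_2,\dots$ are independent geometric variables.

Fix a level $t\in\Z$. A permutation $\omega$ determines a binary word $\eta^t_i=\one\{\omega(i)>t\}$, an \emph{upper word} formed by the values $>t$ read from left to right, and a \emph{lower word} formed by the values $\le t$ read from right to left. To recover $\omega$, one writes the upper word into the ones of $\eta^t$ starting from the left, and the lower word into the zeros starting from the right. By \eqref{eq:charge}, the charge is determined by $\eta^t$. For a binary word $\xi$ with only zeros far to the left and only ones far to the right, $\inv(\xi)$ is the number of pairs $i<j$ with $\xi_i=1$, $\xi_j=0$.

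\begin{proposition}\label{prop:split}
Under $\M^p_\alpha$, for every level $t$, the binary word, the upper word and the lower word are independent. The last two are $q$-shuffles of $(t+1,t+2,\dots)$ and $(t,t-1,\dots)$. For a binary word $\xi$ of charge $c$,
\begin{equation}\label{eq:binary}
\PP(\eta^t=\xi)=\frac{(q;q)_\infty}{\theta(\alpha)}\,\alpha^cq^{c^2/2+\inv(\xi)} .
\end{equation}
Equivalently, the variables $\eta^t_i$, $i\in\Z$, are independent and
\begin{equation}\label{eq:bernoulli}
\PP(\eta^t_i=0)=\frac1{1+\alpha q^{t-i+\frac12}}.
\end{equation}
\end{proposition}

\begin{proof}
In \cite[Section 3]{GO12} the measure $\M_0$ is constructed at level $0$ from two $q$-shuffles and a binary word of charge $0$ with law $(q;q)_\infty q^{\inv(\xi)}$, all three independent. The displacements are stationary \cite[Section 5]{GO12}, so the same description holds at every level. It therefore holds for $\M_c$ too, with binary words of charge $c$. The laws of the upper and lower words do not depend on $c$, so independence survives the mixing \eqref{eq:def}, and \eqref{eq:binary} follows.

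The passage to \eqref{eq:bernoulli} is the known decomposition of the one-species blocking measure \cite{Bor07,BB18}. With $y_i=\alpha q^{t-i+1/2}$ it amounts to
$\prod_{i\le t}y_i^{\xi_i}\prod_{i>t}y_i^{\xi_i-1}=\alpha^cq^{c^2/2+\inv(\xi)}$.
This holds for nondecreasing $\xi$, and both sides gain a factor $q$ when $01$ is replaced by $10$.
\end{proof}

\begin{corollary}\label{cor:quadrants}
For every $(s,t)$, the random sets $\{(i,\omega(i)):i\le s,\ \omega(i)>t\}$ and $\{(i,\omega(i)):i>s,\ \omega(i)\le t\}$ are independent.
\end{corollary}

\begin{proof}
The first is a function of $(\eta^t_i)_{i\le s}$ and the upper word. The second is a function of $(\eta^t_i)_{i>s}$ and the lower word.
\end{proof}

By induction on $k$, this already gives short proofs of \cite[Theorems 1.2 and 1.3]{BC24}. We need one more standard property of the $q$-shuffle.

\begin{lemma}\label{lem:first}
In a $q$-shuffle, the number of letters preceding the first entry of the list is geometric. It is independent of the word formed by the other letters, which is a $q$-shuffle of the rest of the list.
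\end{lemma}

\begin{proof}
The first entry is drawn at the first step $n$ with $G_n=0$. The other letters are drawn from the rest of the list according to $G_1-1,\dots,G_{n-1}-1,G_{n+1},\dots$. Given $n$, these variables are independent and geometric.
\end{proof}

\section{The joint distribution of arbitrary displacements}\label{sec:formula}

\subsection{Reduction to decreasing blocks}

In this subsection $\omega$ is any $q$-exchangeable permutation of an interval containing $i_1<\dots<i_k$. We want to move the largest prescribed value to the left of all the others. Each step to the left changes the probability by a factor that depends on an unknown entry. The next lemma removes this dependence by letting some of the unknown large entries move as well.

\begin{lemma}\label{lem:move}
Let $1\le b\le k$, $t\in\Z$, and $X_a\subset\Z_{\le t}$ for $a\ne b$. Let $A$ be an event depending on finitely many $\omega(i)$ with $i<i_1$. Put $g_a=i_{a+1}-i_a-1$. Then
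\begin{multline}\label{eq:move}
\PP\big(A,\ \omega(i_b)>t,\ \omega(i_a)\in X_a\text{ for }a\ne b\big)\\
=\sum_{\nu}\kappa(\nu)\,\PP\big(A,\ \omega>t\text{ on }[i_1,i_1+\mu_1),\ \omega(i_a+\mu_a)\in X_a\text{ for }a\ne b\big).
\end{multline}
The sum is over $\nu_1,\dots,\nu_{b-1}$ with $0\le\nu_a\le g_a$. Here $\mu_a=1+\nu_a+\dots+\nu_{b-1}$ for $a\le b$, $\mu_a=0$ for $a>b$, and
\[
\kappa(\nu)=(q^{-1};q^{-1})_{\mu_1-1}\prod_{a<b}\qb{g_a}{\nu_a}_q\,q^{-\mu_a(g_a-\nu_a+1)}.
\]
The positions $i_a+\mu_a$, $a\ne b$, increase strictly with $a$ and lie in $[i_1+\mu_1,i_k]$.
\end{lemma}

\begin{proof}
Put $Q=q^{-1}$ and $W=[i_1,i_b]$, and replace every value $>t$ by a star. Let $H$ be the random set of starred sites in $W\setminus\{i_b\}$, and let $n=|H|$. For a set $I$ write $J=I\cup\{i_b\}$. With $\pi_m=\prod_{r=0}^{m-1}(1-Q^{n-r})$, formula \eqref{eq:macmahon} gives
\[
\sum_{I\subset H}(Q;Q)_{|I|}\,Q^{e(H\setminus I,\,J)}=\sum_{m=0}^n(Q;Q)_m\qb nm_QQ^{n-m}=\sum_{m=0}^n(\pi_m-\pi_{m+1})=1 .
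\]
On the event in the left-hand side of \eqref{eq:move}, the set $H$ contains none of $i_1,\dots,i_b$. The probability of this event is therefore
\begin{equation}\label{eq:expand}
\sum_{I\subset W\setminus\{i_1,\dots,i_b\}}(Q;Q)_{|I|}\ \E\Big[Q^{e(H\setminus I,\,J)}\,\one\{A,\ \omega>t\text{ on }J,\ \omega(i_a)\in X_a\text{ for }a\ne b\}\Big].
\end{equation}

Fix $I$, and let $\nu_a$ be the number of its elements in $(i_a,i_{a+1})$, so that $|J|=\mu_1$. Move the stars standing in $J$ to the left end of $W$, keeping the order of the other letters. This is a bijection from words with stars on $J$ to words with stars on $[i_1,i_1+\mu_1)$. It carries the letter at $i_a$, $a\neq b$, to $i_a+\mu_a$, which proves the last assertion of the lemma.

By $q$-exchangeability, moving a star leftwards across an unstarred letter multiplies the probability of a word by $q$. Moving it across another star changes nothing. Hence the probability of the old word is $Q^{e(W\setminus(H\cup J),\,J)}$ times that of the new one. Together with the factor in \eqref{eq:expand} this makes $Q^{e(W\setminus J,\,J)}$, which is not random. So the expectation in \eqref{eq:expand} is $Q^{e(W\setminus J,\,J)}$ times the probability in the right-hand side of \eqref{eq:move}.

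It remains to sum over the sets $I$ with given $\nu$. With $I_a=I\cap(i_a,i_{a+1})$,
\[
e(W\setminus J,J)=\sum_{a<b}\Big(\mu_a+(g_a-\nu_a)\mu_{a+1}+e\big((i_a,i_{a+1})\setminus I_a,\,I_a\big)\Big).
\]
Applying \eqref{eq:macmahon} to each $I_a$ and using $\mu_{a+1}+\nu_a=\mu_a$, we obtain $\kappa(\nu)$.
\end{proof}

\begin{theorem}\label{thm:universal}
For $\nu\in\mathcal N$ put $\Delta_b=[u_b,u_b+m_b)$. These blocks are disjoint, lie in $[i_1,i_k]$, and appear from left to right in the order of decreasing $x_b$. Every $q$-exchangeable permutation satisfies
\begin{equation}\label{eq:universal}
\PP\big(\omega(i_a)=x_a\text{ for all }a\big)=\sum_{\nu\in\mathcal N}K(\nu)\,\PP\big(\min\omega(\Delta_b)=x_b\text{ for all }b\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $x_b$ be the largest value and take $X_a=\{x_a\}$. The coefficients in \eqref{eq:move} do not depend on $t$, so we may subtract this identity at $t=x_b$ from the one at $t=x_b-1$. This trades the condition $\omega(i_b)=x_b$ for $\min\omega([i_1,i_1+\mu_1))=x_b$ and shifts the other positions, all of which now lie to the right of this block. Include the block condition in $A$, and repeat with the largest remaining value.

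When the turn of an index $b$ comes, the remaining indices to its left are those with $a\prec b$. Call the summation variables of this step $\nu_{ab}$; the shifts are then the $\mu_{ab}$ of \eqref{eq:mu}. Before this step, an index $a\preceq b$ has been shifted by $\mu_{al}$ for each $l>a$ with $x_l>x_b$, so it stands at $i_{ab}$. Thus the gaps at this step are $g_{ab}$, and the new block is $\Delta_b$. The product of the coefficients $\kappa$ over all steps is $K(\nu)$.
\end{proof}

\subsection{The Mallows product measure}

\begin{theorem}\label{thm:formula}
Under $\M^p_\alpha$, formula \eqref{eq:main} holds for all $i_1<\dots<i_k$ and all distinct $x_1,\dots,x_k$.
\end{theorem}

\begin{proof}
Take $(s,t)=(\max\Delta_b,\,x_b-1)$ in Corollary \ref{cor:quadrants}. The event $\{\min\omega(\Delta_b)=x_b\}$ is determined by the first random set, and the events of all blocks to the right of $\Delta_b$ by the second. Hence the $k$ block events in \eqref{eq:universal} are independent. With $v=\alpha^{-1}q^{u_b-x_b-1/2}$, Proposition \ref{prop:split} at levels $x_b-1$ and $x_b$ gives
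\[
\PP(\min\omega(\Delta_b)=x_b)=\frac1{(-vq;q)_{m_b}}-\frac1{(-v;q)_{m_b}}=\frac{(1-q^{m_b})v}{(-v;q)_{m_b+1}}.\qedhere
\]
\end{proof}

\begin{example}
Let $k=2$, $x_1<x_2$, $n=i_2-i_1$, and $v_a=\alpha^{-1}q^{i_1-x_a-1/2}$. Then
\[
\rho(\mathbf i,\mathbf x)=(1-q)v_1v_2\sum_{m=1}^{n}\qb{n-1}{m-1}_q\frac{(q^{-1};q^{-1})_{m-1}(1-q^m)\,q^{-m(n-m)}}{(-v_2;q)_{m+1}\,(-v_1q^m;q)_2}.
\]
For $n=2$ this is the rational function computed in \cite[Remark 3.8]{BC24}.
\end{example}

\subsection{The ergodic Mallows measures}

For $\nu\in\mathcal N$ let $S(\nu)$ be the union of the intervals $[u_b-x_b,\,u_b-x_b+m_b]$. They are disjoint, by the ordering of the blocks in Theorem \ref{thm:universal}. We use the partial theta series
\[
\vartheta(n)=\sum_{r\ge0}(-1)^rq^{rn+r(r-1)/2},\qquad n\in\Z.
\]

\begin{theorem}\label{thm:ergodic}
Under $\M_c$, the probability that $\omega(i_a)=x_a$ for all $a$ equals
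\[
(-1)^k\sum_{\nu\in\mathcal N}K(\nu)\Big(\prod_{b=1}^k(1-q^{m_b})q^{u_b-x_b}\Big)\sum_{n\in S(\nu)}\frac{q^{-kn}\,\vartheta(n+c)}{\prod_{n'\in S(\nu)\setminus\{n\}}(1-q^{n'-n})}.
\]
\end{theorem}

\begin{proof}
Put $\gamma=\alpha^{-1}q^{-1/2}$ and $S=S(\nu)$. The $\nu$-th term of \eqref{eq:main} is the constant $K(\nu)\prod_b(1-q^{m_b})q^{u_b-x_b}$ multiplied by
\[
\frac{\gamma^k}{\prod_{n\in S}(1+\gamma q^n)}=\sum_{n\in S}\frac{(-1)^kq^{-kn}}{\prod_{n'\in S\setminus\{n\}}(1-q^{n'-n})}\cdot\frac1{1+\gamma q^n}.
\]
This partial fraction expansion is valid because the poles are simple and $|S|>k$. By \eqref{eq:def}, the required probability is $q^{-c^2/2}$ times the coefficient of $\alpha^c$ in the Laurent series of $\theta(\alpha)\rho(\mathbf i,\mathbf x)$, which we may compute for large $|\alpha|$. In that region the coefficient of $\alpha^c$ in $\theta(\alpha)/(1+\gamma q^n)$ is
$\sum_{r\ge0}(-1)^rq^{r(n-1/2)+(c+r)^2/2}=q^{c^2/2}\vartheta(n+c)$.
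\end{proof}

\begin{remark}
One has $\vartheta(n)=1-q^n\vartheta(n+1)$. So each of these probabilities has the form $A(q)+B(q)\sum_{r\ge0}(-1)^rq^{r(r+1)/2}$ with rational functions $A$ and $B$.
\end{remark}

\subsection{The finite Mallows measure}

\begin{theorem}\label{thm:finite}
Let $\omega\in S_n$ have the Mallows distribution, and let all $i_a,x_a$ lie in $[1,n]$. Add an index $0$ with $i_0=x_0=0$, and form $\mathcal N$, $K$, $u_b$, $m_b$ from these $k+1$ pairs. Then
\[
\PP\big(\omega(i_1)=x_1,\dots,\omega(i_k)=x_k\big)=\frac{1-q^{n+1}}{1-q}\sum_{\nu\in\mathcal N}K(\nu)\prod_{b=0}^kq^{m_bx_b}\frac{\qb{n-u_b-x_b}{m_b-1}_q}{\qb{n+1-u_b}{m_b}_q}.
\]
\end{theorem}

\begin{proof}
A Mallows permutation of $[0,n]$ fixes $0$ with probability $(1-q)/(1-q^{n+1})$, and given this event it is a Mallows permutation of $[1,n]$. Apply \eqref{eq:universal} on $[0,n]$. Since $0\preceq b$ for all $b$, the first block starts at $0$ and consecutive blocks are adjacent.

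Condition on the entries to the left of $\Delta_b$, and suppose that they satisfy the earlier block conditions. They all exceed $x_b$, and the remaining $N=n+1-u_b$ values are in Mallows order. The first $m$ letters of a Mallows word of length $N$ avoid its $x$ smallest values with probability
\[
\prod_{r=0}^{m-1}\frac{q^x-q^{N-r}}{1-q^{N-r}}=q^{mx}\qb{N-x}m_q\Big/\qb Nm_q .
\]
Take $m=m_b$ and subtract the value at $x=x_b+1$ from the value at $x=x_b$. By the $q$-Pascal rule, the result is the $b$-th factor in the statement.
\end{proof}

\section{The range of the product formula}\label{sec:range}

We return to $\M^p_\alpha$. Associate with $(\mathbf i,\mathbf x)$ the points
\begin{equation}\label{eq:points}
p_a=(s_a,t_a)=(i_a-a,\ x_a-r_a),\qquad a=1,\dots,k,
\end{equation}
some of which may coincide. The reduced displacements are $t_a-s_a$. Since $s_a$ is weakly increasing in $i_a$, and $t_a$ is weakly increasing in $x_a$, tightness means that
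\begin{equation}\label{eq:tight2}
\text{there are no $a,b$ with $s_a<s_b$ and $t_a<t_b$.}
\end{equation}

\subsection{Moments of the height function}

For any tuple $p=(p_1,\dots,p_k)$ of points of $\Z^2$ set
\[
\Phi_\alpha(p)=\E_\alpha\, q^{2\sum_aL(p_a)},\qquad \Psi_\alpha(p)=\E_\alpha\, q^{2\sum_aR(p_a)}.
\]

\begin{proposition}\label{prop:palm}
Let $p$ be given by \eqref{eq:points}, and put $d=\sum_a(t_a-s_a)$. Then
\begin{equation}\label{eq:palm}
\frac{\rho(\mathbf i,\mathbf x)}{(1-q)^kq^{\inv(\mathbf x)-k^2/2}}=\alpha^kq^{d}\,\Phi_{\alpha q^{-k}}(p)=\alpha^{-k}q^{-d}\,\Psi_{\alpha q^{k}}(p).
\end{equation}
\end{proposition}

\begin{proof}
If $\omega(i)=x$, let $\omega'$ be the permutation obtained by deleting this entry and lowering by one all positions $>i$ and all values $>x$. Write $T=L+R$. We claim that for $F\ge0$
\begin{equation}\label{eq:palm1}
\E\big[\one\{\omega(i)=x\}F(\omega')\big]=(1-q)\,\E\big[q^{T(i-1,x-1)}F(\omega)\big].
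\end{equation}

Work at level $x-1$. The deletion keeps the lower word, erases $x$ from the upper word (relabeling its other letters), and erases the one at site $i$ from the binary word. Every binary word $\xi'$ arises in this way from a unique $\xi$ with $\xi_i=1$. Suppose that $\xi'$ has $\ell$ ones at sites $<i$ and $r$ zeros at sites $\ge i$. Then $\xi$ and $\xi'$ have the same charge and $\inv(\xi)=\inv(\xi')+r$. By \eqref{eq:binary}, the probability of $\xi$ is $q^r$ times that of $\xi'$. Given $\eta^{x-1}=\xi$, the event $\omega(i)=x$ says that exactly $\ell$ letters precede $x$ in the upper word. By Lemma \ref{lem:first}, this has probability $(1-q)q^\ell$ and leaves a $q$-shuffle after the deletion. Since $\ell+r$ is the value of $T(i-1,x-1)$ on $\omega'$, we get \eqref{eq:palm1}.

Now let $\omega^\circ$ be the result of deleting all $k$ prescribed entries. We show by induction on $k$ that
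\begin{equation}\label{eq:palmk}
\E\big[\one\{\omega(i_a)=x_a\text{ for all }a\}F(\omega^\circ)\big]=(1-q)^kq^{\inv(\mathbf x)}\,\E\big[q^{\sum_aT(p_a)}F(\omega)\big].
\end{equation}
Delete $(i_k,x_k)$ by \eqref{eq:palm1}. The other prescribed entries become $(i_a,x_a-\one\{x_a>x_k\})$, and their points \eqref{eq:points} are still $p_1,\dots,p_{k-1}$. Exactly $\#\{a<k:x_a>x_k\}$ of these entries are counted in $T(i_k-1,x_k-1)$. The rest of this count is the value of $T(p_k)$ after their deletion. The induction hypothesis, applied to $q^{T(p_k)}F$, gives \eqref{eq:palmk}.

Finally, take $F=1$, write $T(s,t)=2L(s,t)-c+t-s=2R(s,t)+c-t+s$, and apply \eqref{eq:tilt} with $n=-k$ and $n=k$.
\end{proof}

\subsection{The sharp upper bound}

The next lemma shows that $\Phi_\alpha$ can only grow when the highest point slides down its diagonal.

\begin{lemma}\label{lem:slide}
Let $p_a=(s_a,t_a)$ be any points of $\Z^2$, let $t=\max_at_a$, and let $s=\max\{s_a:t_a=t\}$. Obtain $\tilde p$ from $p$ by replacing every point equal to $(s,t)$ with $(s-1,t-1)$. Then $\Phi_\alpha(p)\le\Phi_\alpha(\tilde p)$. The inequality is strict if and only if $s_a<s$ and $t_a<t$ for some $a$.
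\end{lemma}

\begin{proof}
Let $z=q^{2n}$, where $n$ is the number of points moved, and put
\[
F=z^{L(s-1,t)}\prod_{a:\ p_a\ne(s,t)}q^{2L(p_a)}.
\]
We have $L(s,t)=L(s-1,t)+\one\{\omega(s)>t\}$ and $L(s-1,t-1)=L(s-1,t)+\one\{\omega^{-1}(t)<s\}$. The two indicators differ exactly on the events
\[
C=\{\omega(s)>t,\ \omega^{-1}(t)>s\},\qquad D=\{\omega(s)<t,\ \omega^{-1}(t)<s\},
\]
and hence
\begin{equation}\label{eq:CD}
\Phi_\alpha(\tilde p)-\Phi_\alpha(p)=(1-z)\big(\E[F\one_C]-\E[F\one_D]\big).
\end{equation}

Work at level $t-1$. Let $\xi$ run over binary words with $\xi_s=1$, and $j$ over the sites $j<s$ with $\xi_j=0$. Let $\xi^j$ be $\xi$ with the entries at $j$ and $s$ exchanged. The events
\[
C_\xi=\{\eta^{t-1}=\xi,\ \omega^{-1}(t)>s\},\qquad D_{\xi,j}=\{\eta^{t-1}=\xi^j,\ \omega^{-1}(t)=j\}
\]
partition $C$ and $D$ respectively, and each of them is independent of the lower word. Suppose that $\xi$ has $h$ ones to the left of $s$, and has $u$ ones and $v$ zeros in $(j,s)$. By \eqref{eq:binary} and Lemma \ref{lem:first},
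\begin{align*}
\PP(C_\xi)&=\PP(\eta^{t-1}=\xi)\,q^{h+1},\\
\PP(D_{\xi,j})&=\PP(\eta^{t-1}=\xi)\,q^{u+v+1}(1-q)q^{h-u}=\PP(C_\xi)\,(1-q)q^v .
\end{align*}
As $j$ varies, $v$ takes each nonnegative value once. So $\sum_j\PP(D_{\xi,j})=\PP(C_\xi)$, and \eqref{eq:CD} equals
\begin{equation}\label{eq:CD2}
(1-z)\sum_{\xi,j}\PP(D_{\xi,j})\big(\E[F\mid C_\xi]-\E[F\mid D_{\xi,j}]\big).
\end{equation}

Fix the lower word and compare the values of $F$ on $C_\xi$ and $D_{\xi,j}$. For $s'<s$, on both events $L(s',t)$ is the number of ones of $\xi$ at sites $\le s'$. Thus only the points with $t_a<t$ matter. The charge is the same on both events, so by \eqref{eq:charge} we may compare $R(p_a)$ instead of $L(p_a)$. Now $R(p_a)$ is the number of letters $\le t_a$ among the first $R(s_a,t-1)$ letters of the lower word. The number $R(s_a,t-1)$ of zeros to the right of $s_a$ is larger by one for $\xi^j$ than for $\xi$ if $j\le s_a<s$, and is the same otherwise.

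Therefore every term of \eqref{eq:CD2} is nonnegative. Any given letter of the lower word is $\le t_a$ with positive probability, so a term is positive exactly when $j\le s_a<s$ and $t_a<t$ for some $a$. Since $j$ can be arbitrarily far to the left, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:bound}
For every $q\in(0,1)$ and $\alpha>0$, inequality \eqref{eq:bound} holds, with equality if and only if $(\mathbf i,\mathbf x)$ is tight.
\end{theorem}

\begin{proof}
Start from \eqref{eq:points} and apply Lemma \ref{lem:slide} until all points lie on the level $t_0=\min_at_a$. The differences $t_a-s_a$ do not change, so the final tuple $p^*$ consists of the points $(t_0-d_j,t_0)$. Put $J(n)=\#\{j:d_j\le n\}$. Then $\sum_aL(p^*_a)=\sum_nJ(n)\,\eta^{t_0}_{t_0-n}$, and \eqref{eq:bernoulli} gives
\[
\Phi_\alpha(p^*)=\prod_{n\ge d_1}\frac{1+\alpha q^{n+2J(n)+\frac12}}{1+\alpha q^{n+\frac12}}=\prod_{j=1}^k\frac1{(1+\alpha q^{d_j+2j-\frac32})(1+\alpha q^{d_j+2j-\frac12})}.
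\]
The last step holds because the strictly increasing map $n\mapsto n+2J(n)$ omits exactly the integers $d_j+2j-2$ and $d_j+2j-1$. Replacing $\alpha$ by $\alpha q^{-k}$ and using \eqref{eq:palm}, we get \eqref{eq:bound}.

If $s_a<s_b$ and $t_a<t_b$, then $p_a$ has not yet moved when $p_b$ moves for the first time, so that step is strict. Conversely, suppose that \eqref{eq:tight2} holds before some step. Then this step is an equality. Each unmoved point has either $t_a=t$ and $s_a\le s-1$, or $t_a\le t-1$ and $s_a\ge s$. Neither kind violates \eqref{eq:tight2} together with $(s-1,t-1)$. So \eqref{eq:tight2} persists, and all steps are equalities.
\end{proof}

\subsection{Absence of other product formulas}

For a product of binomials, the expansion at $\alpha=0$ determines the expansion at $\alpha=\infty$. We show that for non-tight data this relation fails at the first order.

\begin{theorem}\label{thm:noproduct}
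If $(\mathbf i,\mathbf x)$ is not tight, then there is no expression \eqref{eq:productform} that coincides with $\rho(\mathbf i,\mathbf x)$, as a rational function of $\alpha$, for all $q\in(0,1)$.
\end{theorem}

\begin{proof}
For a nonzero rational function of $\alpha$, write its ratio to its leading monomial as $1+\lambda_0\alpha+O(\alpha^2)$ at zero, and as $1+\lambda_\infty\alpha^{-1}+O(\alpha^{-2})$ at infinity. For \eqref{eq:productform},
\begin{equation}\label{eq:lambdaprod}
\lambda_0(q)=\sum_j\epsilon_j\zeta_jq^{n_j},\qquad\lambda_\infty(q)=\sum_j\epsilon_j\bar\zeta_jq^{-n_j}.
\end{equation}

We compute these coefficients for $\rho$. For $(i,x)\in\Z^2$ let
\begin{align*}
N_{\rm nw}&=\#\{a:s_a<i,\ t_a\ge x\},& N_{\rm ne}&=\#\{a:s_a\ge i,\ t_a\ge x\},\\
N_{\rm sw}&=\#\{a:s_a<i,\ t_a<x\},& N_{\rm se}&=\#\{a:s_a\ge i,\ t_a<x\}.
\end{align*}
For a function $f$ on $\Z^2$ put
\[
\delta f(s,t)=f(s,t+1)+f(s+1,t)-f(s,t)-f(s+1,t+1).
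\]
The operator $\delta$ annihilates functions of a single coordinate. It sends each of $\one\{i\le s,\,x>t\}$ and $\one\{i>s,\,x\le t\}$ to the indicator of the point $(s,t)$.

The function
\[
f=1-q^{2N_{\rm se}}=1-\prod_a\big(1-(1-q^2)\one\{i\le s_a,\,x>t_a\}\big)
\]
is a finite linear combination of the indicators $\one\{i\le s,\,x>t\}$, necessarily with coefficients $\delta f(s,t)$. Hence $\sum_if(i,\omega(i))=\sum_{s,t}\delta f(s,t)L(s,t)$. Further, $q^{2\sum_aL(p_a)}=\prod_i(1-f(i,\omega(i)))$ differs from $1-\sum_if(i,\omega(i))$ by at most $\binom M2$, where $M=L(\max_as_a,\min_at_a)$. By \eqref{eq:bernoulli}, as $\alpha\to0$,
\[
\E_\alpha\binom M2=O(\alpha^2),\qquad \E_\alpha L(s,t)=\frac{\alpha q^{t-s+\frac12}}{1-q}+O(\alpha^2).
\]
This gives $\Phi_\alpha(p)$ up to $O(\alpha^2)$. The same argument, with $R$ and $N_{\rm nw}$ in place of $L$ and $N_{\rm se}$, gives $\Psi_\alpha(p)$ as $\alpha\to\infty$; here $\E_\alpha R(s,t)=\alpha^{-1}q^{s-t+1/2}/(1-q)+O(\alpha^{-2})$. By \eqref{eq:palm},
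\begin{align*}
\lambda_0(q)&=\frac{q^{\frac12-k}}{1-q}\sum_{s,t}\delta\big(q^{2N_{\rm se}}\big)(s,t)\,q^{t-s},&
\lambda_\infty(q)&=\frac{q^{\frac12-k}}{1-q}\sum_{s,t}\delta\big(q^{2N_{\rm nw}}\big)(s,t)\,q^{s-t}.
\end{align*}

Both sums are finite, so these are real rational functions of $q^{1/2}$. If \eqref{eq:lambdaprod} held on $(0,1)$, it would extend analytically to all $q>0$ and force $\lambda_0(q)=\lambda_\infty(q^{-1})$. However,
\[
\lambda_0(q)-\lambda_\infty(q^{-1})=\frac{q^{\frac12-k}}{1-q}\sum_{s,t}\delta\big(q^{2N_{\rm se}}+q^{2k-2N_{\rm nw}}\big)(s,t)\,q^{t-s}.
\]
The four counts add up to $k$, the sum $N_{\rm se}+N_{\rm sw}$ depends only on $x$, and $N_{\rm se}+N_{\rm ne}$ depends only on $i$. So the function under $\delta$ may be replaced by
\[
h=q^{2N_{\rm se}}(1-q^{2N_{\rm sw}})(1-q^{2N_{\rm ne}})\ge0 .
\]
This function has finite support, and summation by parts yields
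\[
\lambda_0(q)-\lambda_\infty(q^{-1})=(1-q)\,q^{-\frac12-k}\sum_{i,x}h(i,x)\,q^{x-i}.
\]
If $s_a<s_b$ and $t_a<t_b$, then $h(s_b,t_b)>0$. The right-hand side is then positive, a contradiction.
\end{proof}

\section{The joint distribution function}\label{sec:orthant}

The proof below uses a monotone coupling of two $q$-shuffles. A related monotone coupling of the measures $\M_c$ was constructed by Angel--Holroyd--Hutchcroft--Levy \cite{AHHL21}.

\begin{theorem}\label{thm:orthant}
For every $q\in(0,1)$ and $\alpha>0$, inequality \eqref{eq:orthant} holds, with equality if and only if $x_1\ge\dots\ge x_k$.
\end{theorem}

\begin{proof}
Let $t=\max_ax_a$, let $b$ be the smallest index with $x_b=t$, and let $B$ be the event that $\omega(i_a)\le x_a$ for all $a\ne b$. We will show that
\begin{equation}\label{eq:cond}
\PP(B\mid\eta^t_{i_b}=0)\ge\PP(B\mid\eta^t_{i_b}=1),\quad\text{with equality if and only if }b=1.
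\end{equation}
This gives $\PP(B,\ \omega(i_b)\le t)\ge\PP(B)\,\PP(\omega(i_b)\le t)$ with the same equality case. The theorem then follows from \eqref{eq:bernoulli} by induction on $k$.

By Proposition \ref{prop:split}, the values $\le t$ can be sampled as follows. Take independent geometric variables $G_i$, $i\in\Z$, independent of $\eta^t$. Visit the zeros of $\eta^t$ from right to left, and give site $i$ the $(G_i+1)$-st largest unused integer $\le t$. Run this procedure twice, with the same $G$ and the same $\eta^t$ outside $i_b$. Set $\eta^t_{i_b}=0$ in the first run and $\eta^t_{i_b}=1$ in the second. The two runs realize the two conditional laws in \eqref{eq:cond}.

The runs agree to the right of $i_b$, which gives equality for $b=1$. List the unused values in decreasing order. Just after site $i_b$, the list of the first run is termwise at most that of the second. Removing the entry with the same index from both lists preserves this property. So at every zero to the left of $i_b$ the first run assigns a value no larger than the second. Thus $B$ holds in the first run whenever it holds in the second, which proves the inequality.

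Let $b>1$, so that $x_1<t$. For $N>i_k$ consider the following event of positive probability: $\eta^t_i=1$ for $i>N$; $\eta^t_i=0$ on $[i_1,N]\setminus\{i_b\}$; $G_{i_1}=G_{i_b}=0$; and $G_i=1$ at the other sites of $[i_1,N]$. In the second run site $i_1$ receives $t$, and $B$ fails. In the first run the sites $N,\dots,i_k+1$ receive $t-1,\dots,t-(N-i_k)$, and $i_b$ receives $t$. All $i_a$ with $a\ne b$ therefore receive values below $t-(N-i_k)$, and $B$ holds if $N$ is large. So the inequality is strict.
\end{proof}

\begin{remark}
The left-hand side of \eqref{eq:orthant} can also be computed exactly. With $b$, $t$, $B$ as above, Lemma \ref{lem:move} for $X_a=\Z_{\le x_a}$ and Corollary \ref{cor:quadrants} show that it equals
\[
\PP(B)-\sum_\nu\frac{\kappa(\nu)}{(-\alpha^{-1}q^{i_1-t-\frac12};q)_{\mu_1}}\,\PP\big(\omega(i_a+\mu_a)\le x_a\text{ for }a\ne b\big).
\]
This is a finite recursion in $k$.
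\end{remark}

\section{Interpretation in terms of the multi-species ASEP}\label{sec:asep}

Read $\omega(i)$ as the species of the particle at site $i$. In the infinite-species ASEP, two adjacent particles are put in increasing order at rate $1$ and in decreasing order at rate $q$, so $q$-exchangeability is the detailed balance condition. Tag the particles whose species form a finite set $X$, and merge each maximal interval of untagged species into one class. The image of $\M^p_\alpha$ is the product blocking measure of an ASEP with finitely many classes, see \cite[Section 5]{BC24}. Any finite number of particles may have priority between two consecutive tagged ones.

Theorem \ref{intro:formula} gives the joint law of the positions of the tagged particles, and Theorem \ref{thm:ergodic} does the same for the ergodic blocking measures. When $X$ is an interval, product formulas for this law were found by Adams--Bal\'azs--Jay \cite{ABJ23} for the unordered set of positions, and in \cite[Section 5]{BC24} for the individual positions. No other choice of $X$ has this property.

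\begin{corollary}
The probability that the tagged particles occupy given sites has the form \eqref{eq:productform} for every choice of distinct sites if and only if $X$ is an interval.
\end{corollary}

\begin{proof}
If $X$ is an interval, the second equality in \eqref{eq:tight} always holds. Otherwise put the $k$ tagged particles in increasing order at the sites $2,4,\dots,2k$. Then the pair $1\prec k$ violates \eqref{eq:tight}. In both cases apply Theorem \ref{intro:bound}.
\end{proof}

\end{document}
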